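\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,natbib}
\usepackage[boxed]{algorithm2e}

\title{Sparse Solutions to Nonnegative Linear Systems: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\xopt}{x^{*}}
\newcommand{\xalg}{x_{\text{alg}}}
\newcommand{\su}[1]{^{(#1)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
Bhaskara, Suresh and Zadimoghaddam proved that if a nonnegative system $Ax=b$ has a $k$-sparse nonnegative solution, possibly a slightly inexact one, then an $O(k/\eps^3)$-sparse vector with relative $\ell_1$ error $\eps$ can be found efficiently. We give a proof that rests on one variance estimate. The algorithm adds columns with equal weights, greedily minimizing a smoothed $\ell_1$ norm of the residual. It attains sparsity $O(k/\eps^2)$, the rate that those authors conjectured to be optimal up to logarithmic factors.

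A few more lines extend the argument to nonnegative sparse regression. For arbitrary nonnegative $A$ and $b$, the same number of columns suffices to come within $\eps\norm{b}_1$ of the error of the best $k$-sparse nonnegative vector.
\end{abstract}

\section{Introduction}\label{sec:intro}

In {\em sparse recovery}, the task is to express a vector $b$ using only a few columns of a matrix $A$. The general problem is intractable, and efficient algorithms usually require the columns to be well conditioned in some sense. \citet{BSZ15} showed that, for approximate solutions in the $\ell_1$ norm, nonnegativity can take the place of such conditions. This note gives a short proof of their main theorem, with a better bound.

\begin{theorem}\label{thm:informal}(Informal)
If a nonnegative system $Ax=b$ has a nonnegative solution with $k$ nonzero entries, then a greedy algorithm finds a nonnegative $\xalg$ with $O(k/\eps^2)$ nonzero entries such that $\norm{A\xalg-b}_1\le\eps\norm{b}_1$.
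\end{theorem}

The formal version, Theorem~\ref{thm:main}, allows the same inexactness as Theorem~2.1 of \citet{BSZ15}, where the sparsity is $O(k/\eps^3)$. The algorithm is deterministic, and its analysis uses no outside result beyond $\E W\le\sqrt{\E W^2}$.

\paragraph{What becomes simpler.}
The original proof tracks an exponential potential together with the total mass of the solution. Each iteration searches for a column and a step length. One lemma, supported by three auxiliary lemmas, shows that some step is both cheap and long enough. Another converts the final value of the potential into an $\ell_1$ bound. We keep that paper's normalization and its plan of greedily controlling a potential, but choose a different potential. Ours dominates the $\ell_1$ error by definition, so there is nothing to convert. All steps have the same length, so there is no step length to search for or to bound. What remains is Lemma~\ref{lem:progress}.

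\paragraph{Earlier techniques.}
Approximating a convex combination by an average of random samples is Maurey's method \citep{Pisier81}. Its greedy form goes back to \citet{Jones92} and \citet{Barron93}; see \citet{MPVW17} for $\ell_p$ norms with $p\ge2$. In $\ell_1$, no dimension-free bound holds for general convex combinations, so sparsity has to be used. We use it through the second moment estimate~\eqref{eq:var}. Essentially this estimate for finite mixtures appears in the work of \citet{LB99} on greedy density estimation. Their guarantee is in relative entropy, and involves a bound on the ratios of the candidate densities, which is not available here. Replacing $|z|$ by $\sqrt{z^2+c^2}$ is also a standard device (e.g., \citealp{CBAB94}). The point of this note is that, if $c$ is taken proportional to $b_j$ in row $j$, these ingredients prove the theorem directly.

\subsubsection*{Nonnegative sparse regression}

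The closest subsequent work is that of \citet{BL18}, who compete with the best $k$-sparse nonnegative vector when no sparse solution is promised. Their analysis uses a potential based on relative entropy, and its error bound scales with the square root of the optimal relative error.\footnote{The technical details given for \citet{LB99} and \citet{BL18} are from memory. No proof here depends on them.} Our argument extends to this setting with only an additive loss. The extension is in Section~\ref{sec:regression}, and is not needed for the main theorem.

\begin{theorem}(Informal)
For any nonnegative $A$ and $b$, one can efficiently find an $O(k/\eps^2)$-sparse nonnegative vector whose $\ell_1$ error exceeds that of the best $k$-sparse nonnegative vector by at most $\eps\norm{b}_1$.
\end{theorem}

\paragraph{Can the sparsity be reduced further?}
\citet{BSZ15} conjectured that $k/\eps^2$ is the best sparsity achievable efficiently, up to factors of $\log(1/\eps)$. Theorem~\ref{thm:informal} supplies the upper bound in this conjecture. We do not address the lower bound.

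\subsection{Basic notation}
The $i$th column of $A$ is $A_i$, and its entry in row $j$ is $A_{ji}$. The $i$th standard basis vector is $e_i$. A vector is {\em $k$-sparse} if at most $k$ of its entries are nonzero. Inequalities between vectors hold coordinate by coordinate.

\section{Approximate sparse solutions}\label{sec:algo}

\subsection{Outline}
We approximate $b$ by an average of $T$ rescaled columns, chosen one at a time with repetition allowed. Choosing column $i$ adds $A_i-b$ to a running residual $r\in\rr^m$. For a parameter $L>0$, we measure the residual by
\[
\Phi(r):=\sum_{j=1}^m\phi_j(r_j),\qquad\text{where}\quad \phi_j(z):=\sqrt{z^2+L^2b_j^2}.
\]
Since $\phi_j(z)$ is the Euclidean length of $(z,Lb_j)$, it is $1$-Lipschitz in $z$, and it is at least as large as both $|z|$ and $Lb_j$. We will see that a column drawn at random from the unknown sparse solution increases $\Phi$ only slightly in expectation. The greedy choice does at least as well, and this gives the following theorem.

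\begin{theorem}\label{thm:main}
Let $A\in\rr^{m\times n}$ and $b\in\rr^m$ be nonnegative, and let $0<\eps_0<1/16$. Assume that some $k$-sparse $\xopt\ge0$ satisfies
\[
\norm{A\xopt}_1=\norm{b}_1\qquad\text{and}\qquad A\xopt\le(1+\eps_0)b .
\]
Given $A$, $b$, $k$ and any $\eps\ge16\eps_0$, a deterministic algorithm finds $\xalg\ge0$ with at most $10k/\eps^2$ nonzero entries such that $\norm{A\xalg-b}_1\le\eps\norm{b}_1$. Its running time is polynomial in the input size, $k$ and $1/\eps$.
\end{theorem}

\subsubsection*{Normalization}
If $b=0$ or $\eps\ge1$, we output $0$. Otherwise, we discard the zero columns, and divide $b$ and each remaining column by its own $\ell_1$ norm. The corresponding change of variables $x_i\mapsto x_i\norm{A_i}_1/\norm{b}_1$ preserves sparsity, relative error and both hypotheses. We may therefore assume that $\norm{b}_1=\norm{A_i}_1=1$ for all $i$. Then $\sum_i\xopt_i=\norm{A\xopt}_1=1$, so $\xopt$ is a probability distribution on the columns.

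\subsection{Algorithm}

\begin{algorithm}[H]
procedure \textsf{greedy}($A,b,k,\eps$)\\
\Begin{
\nl Let $L=3k/\eps$, $T=\lceil 9k/\eps^2\rceil$ and $r\su{0}=0$.

\For{$t=1,\dots,T$}{
\nl Let $i_t$ be an index $i$ that minimizes $\Phi(r\su{t-1}+A_i-b)$.

\nl Let $r\su{t}=r\su{t-1}+A_{i_t}-b$.
}
\nl Return $\xalg=(e_{i_1}+\dots+e_{i_T})/T$.
}
\end{algorithm}

\paragraph{Running time.}
The algorithm evaluates $\Phi$ a total of $nT$ times, using $O(mnk/\eps^2)$ arithmetic operations and square roots. Approximate square roots suffice (Remark~\ref{rem:precision}).

\begin{lemma}\label{lem:progress}
For every $r\in\rr^m$ there is an index $i$ such that
\[
\Phi(r+A_i-b)\le\Phi(r)+\norm{A\xopt-b}_1+k/L .
\]
\end{lemma}

\begin{proof}
Let $y=A\xopt$, and let $s$ be the sum of the columns $A_i$ with $\xopt_i>0$, so that $\norm{s}_1\le k$. Draw $i$ at random from the distribution $\xopt$. Fix a row $j$ and put $X=A_{ji}$, so that $\E X=y_j$. By nonnegativity, each term of the sum $y_j=\sum_\ell\xopt_\ell A_{j\ell}$ is at most $y_j$. Hence
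\begin{equation}\label{eq:var}
\Var X\le\E X^2=\sum_{\ell:\,\xopt_\ell>0}(\xopt_\ell A_{j\ell})\,A_{j\ell}\le y_js_j .
\end{equation}
As $y_j\le2b_j$, we have $\Var X\le2b_js_j$. Therefore
\begin{align*}
\E\,\phi_j(r_j+X-b_j)-|y_j-b_j|
&\le\E\,\phi_j(r_j+X-y_j) &&\text{($\phi_j$ is $1$-Lipschitz)}\\
&\le\sqrt{\phi_j(r_j)^2+\Var X} &&\text{($\E W\le\sqrt{\E W^2}$ and $\E X=y_j$)}\\
&\le\phi_j(r_j)+s_j/L &&\text{(square, and use $\phi_j(r_j)\ge Lb_j$).}
\end{align*}
Summing over $j$ shows that the claimed inequality holds in expectation, and so it holds for some $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The output is nonnegative and has at most $T\le10k/\eps^2$ nonzero entries. The entries of $A\xopt-b$ sum to zero, and the positive ones sum to at most $\eps_0$. Thus $\norm{A\xopt-b}_1\le2\eps_0\le\eps/8$. Since $r\su{T}=T(A\xalg-b)$ and $\Phi(0)=L$, applying Lemma~\ref{lem:progress} at each of the $T$ steps gives
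\begin{equation}\label{eq:final}
\norm{A\xalg-b}_1\le\frac{\Phi(r\su{T})}{T}\le\frac LT+\norm{A\xopt-b}_1+\frac kL .
\end{equation}
The right side is at most $\eps/3+\eps/8+\eps/3<4\eps/5$.
\end{proof}

\begin{remark}\label{rem:precision}
Suppose each square root is computed to within $\eps/(10m)$. Then every step minimizes $\Phi$ to within $\eps/5$. This adds at most $\eps/5$ to the right side of~\eqref{eq:final}, so the error stays below $\eps$. Each $r\su{t}$ is an integer combination of $b$ and the columns, with coefficients of magnitude at most $T$. For rational input, the number of bit operations is therefore polynomial as well.
\end{remark}

\section{Nonnegative sparse regression}\label{sec:regression}

We now remove both hypotheses on $A\xopt$. Lemma~\ref{lem:progress} used the first to view $\xopt$ as a distribution, and the second to bound the variance. An extra zero column replaces the first, and shrinking $X$ in the rows where $y_j>b_j$ replaces the second.

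\subsection{Algorithm}
If $b=0$, output $0$. Otherwise, discard the zero columns and rescale so that $\norm{b}_1=1$ and $\norm{A_i}_1=2$ for all $i$. Append a single column $A_0=0$ and run \textsf{greedy}. Then delete coordinate $0$ of the output and undo the scaling.

\subsection{Proof of correctness}

\begin{theorem}\label{thm:regression}
Let $A$ and $b$ be nonnegative, $k\ge1$ and $0<\eps<1$. The algorithm above returns $\xalg\ge0$ with at most $10k/\eps^2$ nonzero entries such that, for every $k$-sparse $\xopt\ge0$,
\[
\norm{A\xalg-b}_1\le\norm{A\xopt-b}_1+\eps\norm{b}_1 .
\]
\end{theorem}

\begin{proof}
The sparsity is at most $T$, as before. For the error, we work with the rescaled system. We may assume $\norm{A\xopt}_1\le2$, since otherwise the zero vector has smaller error and can replace $\xopt$. Then $\sum_i\xopt_i\le1$, and we make $\xopt$ a distribution by placing the remaining weight on $A_0$. Define $y$, $s$ and, for a fixed row $j$, the variable $X$ as in Lemma~\ref{lem:progress}. Now $\norm{s}_1\le2k$, while $\E X=y_j$ and~\eqref{eq:var} still hold.

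Let $\theta=1$ if $y_j\le b_j$, and $\theta=b_j/y_j$ otherwise. The variable $Z=\theta(X-y_j)$ has mean zero and variance at most $\theta^2y_js_j\le b_js_j$. The difference $X-b_j-Z$ equals $y_j-b_j$ in the first case and $(1-\theta)X\ge0$ in the second. In both cases $\E|X-b_j-Z|=|y_j-b_j|$. For any $r\in\rr^m$, the three steps used in Lemma~\ref{lem:progress} now give
\[
\E\,\phi_j(r_j+X-b_j)-|y_j-b_j|\le\E\,\phi_j(r_j+Z)\le\sqrt{\phi_j(r_j)^2+b_js_j}\le\phi_j(r_j)+\frac{s_j}{2L}.
\]
Summing over $j$ recovers the conclusion of that lemma, and hence~\eqref{eq:final}. Finally, $L/T+k/L\le2\eps/3$, which also leaves room for the rounding in Remark~\ref{rem:precision}.
\end{proof}

\end{document}
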